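# The geometric second main theorem in any dimension, and its error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the truncated second main theorem of Duval and Huynh to all dimensions and lower its error term from $o(T)$ to $o(\sqrt T)$, which is optimal.

## 1. Introduction

Consider an entire curve $f:\mathbb C\to P^n(\mathbb C)$ and $q$ hyperplanes $H_i$ in general position. The growth of $f$ and the frequency of its visits to a hypersurface $C$ are measured by
$$T(r)=\int_1^r \operatorname{area}\big(f|_{\{|z|<t\}}\big)\frac{dt}t,\qquad N^{[1]}(C,r)=\int_1^r\operatorname{card}\{|z|<t,\ f(z)\in C\}\frac{dt}t .$$
When $f$ is Zariski dense one expects, for most $r$,
$$(q-n-1)T(r)\le\sum N^{[1]}(H_i,r)+o(T(r)).$$
Cartan's theorem gives this only when intersections are counted with multiplicity up to $n$ (see [9]).

Truncation at level 1 was achieved for abelian and semi-abelian varieties by Yamanoi and by Noguchi, Winkelmann and Yamanoi [11], [8]. They also observed that Nevanlinna's logarithmic error term is then lost. Duval and Huynh [5] obtained level 1 on every projective surface, for curves whose cluster set lies in an algebraic curve. Recently Guo, Hou and Xie [7] removed this hypothesis. Both results are confined to dimension 2 and have error $o(T)$.

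We go further in these two respects, for the following class of curves. Let $X$ be a compact complex manifold of dimension $n\ge2$. Call a non constant $f:\mathbb C\to X$ *asymptotically one-dimensional* if some hypersurface $H\not\supset f(\mathbb C)$ has this property. Every sequence tending to infinity in $\mathbb C\setminus f^{-1}(H)$ has a subsequence $(z_k)$ with $f(z_k)\to x$, for which there are germs of meromorphic functions $u_1,\dots,u_{n-1}$ at $x$, without zeros or poles off $H$, such that
$$\Big|\sum m_i\log|u_i(f(z_k))|\Big|\to\infty\qquad\text{for every } m\in\mathbb Z^{n-1}\setminus\{0\}.$$
So $f$ approaches $H$ at $n-1$ independent speeds.

For $n=2$ this says exactly that $f$ clusters on $H$, which is the hypothesis of [5] (see [3] for examples). For an example in $P^n(\mathbb C)$, take the affine coordinates $\sigma(p_j^{1/4}z)$, where $\sigma$ is the Weierstrass function of $\mathbb Z[i]$ and the $p_j$ are distinct primes. The $j$-th coordinate has modulus $\exp(\frac\pi2\sqrt{p_j}\,|z|^2+O(|z|))$ unless $z$ is within $e^{-|z|}$ of one of its zeros. By Liouville's inequality, for large $z$ this exception concerns at most one index.

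Our result specializes to hyperplanes as follows. Logarithmic density means density for the measure $dr/r$.

**Corollary.** *Let $f:\mathbb C\to P^n(\mathbb C)$ be asymptotically one-dimensional and contained in no $H_i$, with $(\log r)^2=o(T(r))$. Then, outside a set of logarithmic density zero,*
$$(q-n-1)T(r)\le\sum N^{[1]}(H_i,r)+o\big(\sqrt{T(r)}\big).$$

For the general statement, define $T$ by any hermitian metric on $X$. For a line bundle $L$, define $T_L$ by integrating a Chern form of $L$ instead of the area form. The quantity to be bounded is the *excess*
$$V(r)=T_{K_X+C}(r)-N^{[1]}(C,r).$$

**Theorem.** *Let $X$ be a compact complex manifold and $C$ a reduced divisor with normal crossings. Let $f:\mathbb C\to X$ be asymptotically one-dimensional and not contained in $C$.*

*(a) Outside a set of finite measure for $\frac{dr}{r\log r}$ we have, for every $\epsilon>0$,*
$$V(r)\le\epsilon\sqrt{T(r)\log\log T(r)}+O_\epsilon(\log r).$$

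*(b) If $(\log r)^2=o(T(r))$, then $V(r)\le o\big(\sqrt{T(r)}\big)$ outside a set of logarithmic density zero.*

The exceptional sets in (a) are those of [5]. Dividing (a) by $T(r)$ gives back the theorem of that paper. The error term in (b) is the best possible.

**Proposition 1.** *There are a projective surface $X$ and a nodal curve $C\subset X$ with the following property. For every function $\varphi(r)=o(r)$, some Zariski dense entire curve clusters on $C$ and satisfies $T(r)\asymp r^2$ and $V(r)\ge\varphi(r)$ for all large $r$.*

The hypothesis on $f$ is also needed. Without it the error $o(T)$ of [7] admits no improvement at all. In dimension 3 it cannot be weakened to clustering on a curve.

**Proposition 2.** *There is a normal crossing divisor in $P^1\times P^1$ with the following property. For every $\varphi(r)=o(r)$, some Zariski dense entire curve satisfies $T(r)\asymp r$ and $V(r)\ge\varphi(r)$ on a set of upper logarithmic density 1. The same holds in $P^1\times P^2$, with entire curves which moreover cluster on an algebraic curve.*

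We do not settle the inequality with error $o(T)$ for arbitrary Zariski dense curves in dimension $n\ge3$, even for those which cluster on a curve. Nor do we know whether the factor $\log\log T$ is necessary in (a).

The proof of the theorem borrows two ideas from [5], which builds on [4]: pass to a resolution, and find the intersections inside discs cut out in the source. A disc inequality of Ahlfors type in this spirit is given for surfaces in [6, (21.2)]. Inequalities of that type cost the integrated length of the boundary, which is at least of order $\sqrt T$ for the curves of Proposition 1. To get below it we use the Gauss–Bonnet formula, as Ahlfors did in [1], and spread the cuts over long cylinders. The propositions are proved in Section 3.

## 2. Proof of the theorem

The function $T$ is convex in $\log r$. If $T=O(\log r)$ there is nothing to prove, so we assume $\log r=o(T)$. Recall the first main theorem: $0\le N^{[1]}(F,r)\le T_F(r)+O(1)$ for an effective divisor $F$ not containing the curve.

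**Reduction to a skeleton.** By Hironaka's theorem (see [2]) there is a composition $\pi:\tilde X\to X$ of blow-ups with smooth centers over $H\cup C$ such that $D=\pi^{-1}(H\cup C)$ has simple normal crossings. Let $\Gamma$ be the *skeleton* of $D$, the curve formed by the points lying on at least $n-1$ components. A point lying on $n$ components is a *corner*.

If an irreducible component of $\Gamma$ has no corner, blow up one of its points. Its strict transform and all the new components then pass through a corner. So we may suppose that every component of $\Gamma$ has one.

The lift $\tilde f$ clusters on $\Gamma$. Indeed, let $\tilde f(z_k)\to\tilde x$ with $z_k\to\infty$. After a small perturbation and an extraction, $(z_k)$ is as in the definition. Near $\tilde x$ each $u_i\circ\pi$ is a unit times a Laurent monomial in the equations of the components of $D$. If fewer than $n-1$ components passed through $\tilde x$, a non trivial monomial in the $u_i\circ\pi$ would be a unit, contrary to the definition.

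Write $D=\pi^{-1}(C)+F$, all divisors being reduced. Logarithmic forms pull back to logarithmic forms, so $K_{\tilde X}+\pi^{-1}(C)-\pi^*(K_X+C)$ is effective and supported in $D$. By the first main theorem,
$$V\le T_{K_{\tilde X}+D}-T_F-N^{[1]}(\pi^{-1}(C))+O(1)\le T_{K_{\tilde X}+D}-N^{[1]}(D)+O(1).$$

The characteristic functions of $f$ and $\tilde f$ are comparable. Indeed, on each blow-up we obtain a hermitian metric by subtracting a suitable Chern form of the exceptional divisor from a large multiple of the previous metric.

We now drop the tildes and denote by $V$ the excess relative to $D$. From here on we only use that $f\not\subset D$ clusters on $\Gamma$. In particular the corollary also holds for all curves which cluster on the lines of the configuration $\bigcup H_i$.

**A neighborhood of the skeleton.** Around the corners $a$ choose coordinate polydiscs $P_a=\{|x_i|<3\}$ with disjoint closures, in which $D=\{x_1\cdots x_n=0\}$. There $\Gamma$ is the union of the axes. Give $K_X+D$ a smooth metric for which $\bigwedge dx_i/x_i$ has norm 1 on each $P_a$. Its Chern form $\Omega$ vanishes on these polydiscs.

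Let $\Gamma^*$ be $\Gamma$ minus the corners. The residue identifies $(K_X+D)|_{\Gamma^*}$ with $K_{\Gamma^*}$. So $\Gamma^*$ inherits a conformal metric, equal to $|dx_i/x_i|$ on the axes, and $\kappa=\Omega|_{\Gamma^*}$ is $-\frac1{2\pi}$ times its curvature form. Put $u=\min(\log|x_i|,1)$ on the axes and $u=1$ on the rest of $\Gamma^*$.

The curve $\Gamma^*$ has no compact component, so it is Stein. By [10], a Stein submanifold has a neighborhood biholomorphic to a neighborhood of the zero section of its normal bundle. We get a neighborhood $W$ of $\Gamma^*$ and a holomorphic retraction $p:W\to\Gamma^*$ whose fibers are balls. Shrink $W$ so that the fibers over the part $u\le0$ of the $i$-th axis of $P_a$ lie in $P_a$ and satisfy
$$|x_i-x_i\circ p|<|x_i\circ p|.\tag1$$
The radial homotopy in the fibers gives $\Omega=p^*\kappa+d\alpha$ on $W$. The 1-form $\alpha$ vanishes at every point of $\Gamma^*$, and identically over $\{u<0\}$.

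Fix a large number $M$. From now on, constants denoted by $c$ are independent of $M$, while those implied by $O(\cdot)$ may depend on $M$ and $f$.

Let $P$ be the union of the small polydiscs $\{|x_i|<e^{-M-1}\}$. Let $W_M\Subset W$ be a thin tube over $\{u>-M-2\}$. We take it so thin that $|\alpha|\le1/M$ on $W_M$, and that the closure of its part over $\{u\ge-M\}$ misses $\overline P$. We also keep its part over $\{u\ge0\}$ in a compact subset of $W$ independent of $M$.

Then $U=W_M\cup P$ is a neighborhood of $\Gamma$. It carries a locally Lipschitz function $v$, equal to $\max(u\circ p,-M)$ on $W_M$ and to $-M$ on $P$. Extending $p^*\kappa$ and $\alpha$ by $0$ on $P$, we have
$$\Omega=p^*\kappa+d\alpha,\qquad|\alpha|\le1/M\qquad\text{on }U.\tag2$$

**Use of the Gauss–Bonnet formula.** We work with the variable $\zeta=s+i\theta=\log z$, and regard $T$ and $V$ as functions of $s$. Thus $T''(s)=\int|f_\zeta|^2d\theta$. For $s\ge s_*$, with $s_*$ large, the curve stays in $U$. We write $v$ for $v\circ f$.

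The map $g=p\circ f$ is holomorphic near the closure of $\{v>-M\}$. It is constant on no component of this open set. Otherwise that component would also be closed, so $f$ would send $\{s>s_*\}$ into one ball and $T$ would be $O(s)$.

Write the pull-back by $g$ of the metric of $\Gamma^*$ as $e^w|d\zeta|$. The function $w$ is smooth, apart from logarithmic poles at the isolated critical points of $g$. Where $-M<v<1$ the function $v$ is harmonic and $|\nabla v|=e^w$.

Let $A$ be the closed annulus between the circles of levels $s_*$ and $s$, both chosen free of these critical points. Let $\tau\in(-M,0)$ be a regular value of $v|_A$ and of $v|_{\partial A}$. Cut $A$ into
$$\Sigma=A\cap\{v\ge\tau\},\qquad\Sigma'=A\cap\{v\le\tau\}.$$
If $\nu(s)$ is the number of points of $f^{-1}(D)$ in $|z|<e^s$, we claim that
$$-\chi(\Sigma)\le\nu(s).\tag3$$

Indeed, $\Sigma\cap\Sigma'$ consists of circles and of $b$ arcs, say. As $\chi(A)=0$ we have $-\chi(\Sigma)=\chi(\Sigma')-b$. Now $\chi(\Sigma')$ is at most the number of components of $\Sigma'$ which are discs. A disc which meets $\partial A$ cannot contain a whole boundary circle, so it contains one of the arcs. There are at most $b$ such discs.

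Let $\Delta$ be any other disc. Then $f(\Delta)$ lies in one $P_a$, and $g(\partial\Delta)$ lies in one of its axes, say the $i$-th. The outer normal derivative of $\log|x_i\circ g|$ is positive on $\partial\Delta$, so $x_i\circ g$ has positive winding number there. By (1), so does $x_i\circ f$. Hence $x_i\circ f$ vanishes in $\Delta$, which proves (3).

Apply the Gauss–Bonnet formula to the metric $e^w|d\zeta|$ on $\Sigma$. The curves $v=\tau$ are geodesics, the $2b$ exterior angles are less than $\pi$, and the critical points of $g$ contribute with the favorable sign. Since $g^*\kappa$ is supported in $\Sigma$, we get
$$\int_Ag^*\kappa\le-\chi(\Sigma)+b+\frac1{2\pi}\Big[\int_{v\ge\tau}\partial_sw\,d\theta\Big]_{s_*}^{s}.$$

We average this over $\tau\in(-M,0)$. The indicator function of $\{v\ge\tau\}$ becomes $\psi=\min(1,1+v/M)$. The number of endpoints of arcs on a circle becomes $\int|\partial_\theta\psi|d\theta$. The inner circle contributes a constant. Using (2), (3) and Stokes' formula, we obtain
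$$\int_{|z|<e^s}f^*\Omega-\nu(s)\le\int_0^{2\pi}\Big(\frac{\psi\,\partial_sw}{2\pi}+|\nabla\psi|+\frac{|f_\zeta|}M\Big)d\theta+O(1).\tag4$$
Here $|\nabla\psi|=e^w/M$ on the collar $Z=\{-M<v<0\}$, and $\nabla\psi=0$ almost everywhere outside it.

**Integration.** We integrate (4) from $s_*$ to $\rho$. Let $h(s)$ be any positive decreasing Lipschitz function on this interval. Write $w=\log(he^w)-\log h$ and integrate by parts in $s$:
$$\iint\psi\,\partial_sw\le\Big[\int\psi\log(he^w)\,d\theta\Big]_{s_*}^{\rho}+\iint|\nabla\psi|\,|\log(he^w)|+2\pi\log\frac{h(s_*)}{h(\rho)}.$$
We have $e^w=O(|f_\zeta|)$. By concavity of the logarithm, $\int\psi w\,d\theta\le\pi\log^+T''(\rho)+O(1)$ on the outer circle.

Next we use $1+|\log x|\le x+1/x$. It gives
$$e^w\big(1+|\log(he^w)|\big)\le\frac1h+he^{2w},\qquad|f_\zeta|\le\frac1h+h|f_\zeta|^2.$$
Put $a(s)=\int(1_Ze^{2w}+|f_\zeta|^2)\,d\theta$. We arrive at
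$$V(\rho)\le\frac1M\int_{s_*}^{\rho}\Big(\frac{4\pi}h+ha\Big)ds+O\big(\rho+\log^+T''(\rho)+|\log h(s_*)|+|\log h(\rho)|\big),\tag5$$
where the implied constant does not depend on $h$.

The gain comes from the area of the collar being only linear in $M$:
$$\int_{s_*}^{t}(t-s)\,a(s)\,ds\le cM\,T(t)+O(1)\qquad(t\ge s_*).\tag6$$
To see this, fix a smooth cutoff $\xi$, equal to 1 on $(-\infty,0]$ and to 0 on $[\frac12,\infty)$. Let $\Phi(v)=\xi(v)(v^2+2Mv)$. As $\Phi'(-M)=0$, the function $\Phi(v)$ is locally $C^{1,1}$ on $\{s\ge s_*\}$, and it is bounded.

We have $\Phi''=2$ on $(-M,0)$. Where $0\le v\le\frac12$ we have $|\Phi''|\le cM$ and $e^w\le c|f_\zeta|$. Therefore
$$\Delta\Phi(v)\ge2\cdot1_Ze^{2w}-cM|f_\zeta|^2.$$
Integrating in $\theta$ and twice in $s$ gives (6) with a remainder $O(t)$. This remainder is at most $T(t)+O(1)$, because $t=o(T(t))$.

**Choice of the weight.** Define $s_j$ by $T(s_j)=2^j$ for $j\ge0$, and put $l_j=s_{j+1}-s_j$. We may assume $s_*\ge s_0$. Convexity gives $l_{j+1}\le2l_j$, hence $s_{k+1}\le3s_k$ for $k\ge1$.

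Let $\Lambda\ge2$. Say that $\rho\in[s_k,s_{k+1})$ is *$\Lambda$-good* if
$$s_{k+1}-\rho\ge2^{j-k}\,l_j/\Lambda\qquad\text{for all }j\le k.$$
For $j<k$ we then have $l_{j+1}\ge2^{j+1-k}l_k\ge4^{j-k}l_j/\Lambda$. For such a $\rho$ take
$$h(s)=\beta\sum_{j=0}^k2^{-j/2}(s_{j+1}-s)^+,\qquad\beta=\sqrt{\frac{\log\Lambda}M}.$$

By (6), $\frac1M\int ha\le c\beta2^{k/2}+O(\beta)$. To estimate $\int ds/h$, keep only the term of index $j+1$ on $[s_j,s_{j+1}]$ for $j<k$, and the last term on $[s_k,\rho]$:
$$\beta\int_{s_*}^\rho\frac{ds}h\le\sum_{j<k}2^{(j+1)/2}\log\Big(1+\frac{l_j}{l_{j+1}}\Big)+2^{k/2}\log\Lambda\le c\,2^{k/2}\log\Lambda.$$
The two values of $|\log h|$ in (5) are $O(k+\rho+\log\Lambda)$. By Borel's lemma, $T''\le(T')^2\le T^4$ outside a set of finite length, which we discard. So for all large $\Lambda$-good $\rho$,
$$V(\rho)\le c\sqrt{\frac{T(\rho)\log\Lambda}M}+O\big(\rho+\log T(\rho)+\log\Lambda\big).\tag7$$

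For (a), take $\Lambda=k^2$, so that $\log\Lambda\le3\log\log T$ for large $k$. The bad points of $[s_k,s_{k+1})$ lie within $s_{k+1}/k^2$ of $s_{k+1}$. Their union has finite measure for $d\rho/\rho=dr/(r\log r)$ and does not depend on $M$. As $M$ is arbitrary, (7) gives (a).

For (b), fix $\Lambda$. The bad points of $[s_0,s_{k+1}]$ have total length at most
$$\Lambda^{-1}\sum_{j\le i\le k}2^{j-i}l_j\le2s_{k+1}/\Lambda\le6s_k/\Lambda.$$
Given $\epsilon>0$, choose $M$ large in (7) and use $\rho=o(\sqrt T)$. It follows that $\{V>\epsilon\sqrt T\}$ has upper density at most $6/\Lambda$ in the variable $\rho$. So its density is zero, for every $\epsilon$. A diagonal argument finishes the proof. ∎

## 3. Proof of the propositions

We may assume $\varphi\ge0$. For a meromorphic function $h$, let $T(h,r)$ be its classical characteristic. For a discrete set $S\subset\mathbb C$, let $N(S,r)$ be its integrated counting function.

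**Reduction of Proposition 1 to interpolation.** Let $\Lambda=\frac14\mathbb Z[i]$ and $\delta(z)=\operatorname{dist}(z,\Lambda)$. We will find a finite set $A\subset\mathbb C$, independent of $\varphi$, and meromorphic functions $B$ and $h$ with three properties.

1. The zeros and poles of $B$ are simple and lie in $\Lambda$. The poles of $h$ are simple and are poles of $B$. The function $h$ sends the zero set $S$ of $B$ into $A$.
2. $h(z)\to\infty$ when $z\to\infty$ with $\delta(z)$ bounded below.
3. The mean of $\log|B|-\log^+|h|$ on $|z|=r$ exceeds $\varphi(r)$ by a quantity tending to $+\infty$.

Granting this, let $E=\mathbb C/\Lambda$ and
$$X=E\times P^1,\qquad C=(\{0\}\times P^1)\cup\big(E\times(A\cup\{\infty\})\big),\qquad f(z)=(z,h(z)).$$
By property 2, $f$ clusters on $C$, and it is not contained in $C$. If it lay in another irreducible curve its cluster set would be finite, whereas this set projects onto $E$. So $f$ is Zariski dense.

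Let $q=\operatorname{card}A$. Property 1 and the first main theorem give
$$T_{K_X+C}(r)\ge N(\Lambda,r)+(q-1)T(h,r)-O(1),$$
$$N^{[1]}(C,r)\le N(\Lambda,r)+qT(h,r)-N(S,r)+O(1).$$
Hence $V(r)\ge N(S,r)-T(h,r)-O(1)$. By property 3 and Jensen's formula for $B$, we have $N(S,r)-T(h,r)-\varphi(r)\to+\infty$. This yields both $V\ge\varphi$ for large $r$ and $T(r)\asymp r^2$.

**The function $B$.** Let $K\ge10$ be an integer and $\varepsilon_l=\pm1$ ($l\ge1$) a sequence of signs. Both will be chosen later, and until then all implied constants are independent of them. Put $\omega_l=e^{-\pi(\varepsilon_1+\dots+\varepsilon_l)}$ and $\omega_0=1$.

Let $Q_l$ be the positively oriented boundary of $[-Kl,Kl]^2$, and let $d_l(z)=\operatorname{dist}(z,Q_l)$. Let $j=j(z)$ be the number of these curves which $z$ lies on or outside of.

Cut $Q_l$ into unit edges $e$, with midpoint $m_e$ and direction $t_e\in\{\pm1,\pm i\}$. The points
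$$a_e=m_e+i\varepsilon_lt_e/4,\qquad b_e=m_e-i\varepsilon_lt_e/4$$
are all distinct and belong to $\Lambda$. When $d_l\ge1$ we have $\sum_{e\subset Q_l}|z-m_e|^{-k}=O(d_l^{1-k})$ for $k=2,3$, and
$$\log\frac{z-a_e}{z-b_e}=\frac{i\varepsilon_l}2\int_e\frac{d\zeta}{\zeta-z}+O(|z-m_e|^{-3}).$$
So, still for $d_l\ge1$, the product
$$B_l=e^{\pi\varepsilon_l}\prod_{e\subset Q_l}\frac{z-a_e}{z-b_e}$$
equals $\exp O(d_l^{-2})$ inside $Q_l$ and $\exp(\pi\varepsilon_l+O(d_l^{-2}))$ outside.

When $d_l(z)<1$, compare $z$ with a point $z'$ outside $Q_l$ such that $|z-z'|\le2$ and $d_l(z')\ge1$. The logarithm of each distant factor changes by $O(|z-m_e|^{-2})$, and the nearby factors are bounded in number. Hence $\big|\log|B_l(z)|\big|\le\log(1/\delta)+O(1)$.

Thus $B=\prod B_l$ converges, and
$$\big|\log(\omega_j|B|)\big|\le\log(1/\delta)+O(1).\tag8$$
Together with Cauchy's estimate this gives an absolute constant $c_0$ such that $c_0^{-1}\le\omega_l|B'(a_e)|\le c_0$ for $e\subset Q_l$. Let $A$ be the set of Gaussian integers of modulus at most $c_0(1+2c_0)$.

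**The function $h$.** We construct by induction rational functions
$$G_l=\sum_{e\subset Q_l}\frac{\gamma_e}{z-a_e},\qquad\gamma_eB'(a_e)\in A,$$
such that $F_l=G_1+\dots+G_l$ satisfies $|F_l|\le\omega_{l+1}$ on and outside $Q_{l+1}$. We start from $F_0=0$. Given $F_{l-1}$, put
$$\gamma_e^0=-\frac1{2\pi i}\int_e(F_{l-1}+\omega_l)\,d\zeta,\qquad\text{so that }|\gamma^0_e|\le\omega_l.$$

We round these numbers as in sigma-delta quantization. Going once around $Q_l$, choose each $\gamma_e$ in the lattice $\mathbb Z[i]/B'(a_e)$ so that the partial sums of $\gamma_e-\gamma_e^0$ stay bounded by $c_0\omega_l$. Then $|\gamma_e|\le(1+2c_0)\omega_l$, so $\gamma_eB'(a_e)\in A$.

For $d_l\ge1$, summation by parts gives
$$G_l(z)=\sum_e\frac{\gamma_e^0}{z-a_e}+O\Big(\frac{\omega_l}{d_l}\Big)=\frac1{2\pi i}\int_{Q_l}\frac{F_{l-1}(\zeta)+\omega_l}{\zeta-z}\,d\zeta+O\Big(\frac{\omega_l}{d_l}\Big).$$
This Cauchy integral equals $\omega_l$ inside $Q_l$ and $-F_{l-1}(z)$ outside. Fix $K$ so large that the last remainder is at most $e^{-\pi}\omega_l$ when $d_l\ge K$. As $e^{-\pi}\omega_l\le\omega_{l+1}$, the induction goes on. For $d_l<1$, the comparison with $z'$ gives $G_l=O(\omega_l/\delta)$.

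We now choose the signs. Take a concave increasing function $\Psi(x)=o(x)$, with $\Psi(0)=0$ and slopes at most 1, such that $\Psi(x)\ge\varphi(2Kx)+\log x$ for large $x$. Let $\varepsilon_l=1$ exactly when $\varepsilon_1+\dots+\varepsilon_{l-1}<\Psi(l)$. The partial sums then stay within 1 of $\Psi$, so $\omega_l\asymp e^{-\pi\Psi(l)}$.

The remainders $R_j=\sum_{l\ge j}\omega_l$ satisfy
$$R_j=O(e^{-\Psi(j)}),\qquad R_j/\omega_j\to\infty.$$
The first relation holds because $\Psi(l)\ge\log l$ for large $l$, the second because the slopes of $\Psi$ tend to 0.

The series $F=\sum G_l$ converges, and we set $h=BF$. Property 1 is clear. At a point $z$ with $j\ge1$, the terms $F_{j-1}$, $G_j$, $G_{j+1}$ are $O(\omega_j/\delta)$, while $|G_l-\omega_l|\le\omega_l/2$ for $l\ge j+2$. So
$$|F-R_j|\le R_j/2+O(\omega_j/\delta).$$
With (8), this proves property 2. It also gives
$$\log|B|-\log^+|h|\ge-\log R_j-3\log(1/\delta)-O(1).$$
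On a large circle $|z|=r$ we have $j\ge r/(2K)$, and the mean of $\log(1/\delta)$ is bounded. Property 3 follows, and with it Proposition 1. ∎

**A Liouville construction.** We turn to Proposition 2. Let $C\subset P^1\times P^1$ be the union of the six fibers over $0,1,\infty$, so that $K_X+C=O(1,1)$. Consider $f=(e^{2\pi iz},h)$ with $h$ entire and non constant. If $S\subset\mathbb Z$ and $h(S)\subset\{0,1\}$, the count made above gives
$$V(r)\ge N(S,r)-T(h,r)-O(1).\tag9$$

Call a pair $(h,S)$ *periodic* if there are integers $m>d\ge0$ such that $h$ is a polynomial of degree at most $d$ in $e^{2\pi iz/m}$, the set $S\subset\mathbb Z$ consists of $d+1$ classes modulo $m$, and $h(S)\subset\{0,1\}$. Then
$$N(S,r)=\frac{2(d+1)}mr+O(\log r),\qquad T(h,r)\le\frac{2d}mr+O(1).\tag{10}$$

Given such a pair, numbers $R,\eta>0$ and an integer $k\ge1$, we claim that there is another periodic pair $(h',S')$ such that

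- $S'\supset S\cap[-R,R]$;
- $|h'-h|\le\eta\sqrt{1+|z|}$ on the strip $|\operatorname{Im}z|\le R$;
- none of $1,\dots,k$ is a period of $h'$.

Indeed, single out one class of $S$. Pick distinct points $a_1,\dots,a_b$ in it, with $b\ge1$, including all those in $[-R,R]$. Let $\xi$ be a polynomial of degree $d$ in $e^{2\pi iz/m}$ which vanishes exactly on the other classes. For a large multiple $L$ of $k!$, put $m'=2Lm$, $a^*=a_1+Lm$ and
$$h'=h+\lambda\,\xi\prod_{j=1}^b\big(e^{2\pi iz/m'}-e^{2\pi ia_j/m'}\big),$$
where $\lambda$ is chosen so that $h'(a^*)=1-h(a_1)$.

The degree of $h'$ in $e^{2\pi iz/m'}$ is at most $2Ld+b$. It takes values in $\{0,1\}$ on $2Ld+b+1$ classes modulo $m'$, namely the zeros of $\xi$ and the classes of $a_1,\dots,a_b,a^*$. These form $S'$.

As $L\to\infty$ the product tends to $(-2)^b$ at $a^*$, so $\lambda$ stays bounded. On the strip we thus have $h'-h=O(\min(1,(1+|z|)/L))$, which gives the second condition. The third holds because $h'(a^*)\ne h'(a_1)$. This proves the claim.

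The third condition implies that the monomials of degree at most $k$ in $z$, $e^{2\pi iz}$, $h'$ are linearly independent. By periodicity, a relation would yield one not involving $z$. This would be a nonzero polynomial of degree at most $k$ over $\mathbb C(e^{2\pi iz})$ with the $k+1$ distinct roots $h'(z),\dots,h'(z+k)$, which is impossible. Note that such an independence survives small perturbations of $h'$ on the unit disc.

Start from $(h_0,S_0)=(0,\mathbb Z)$. Given $(h_k,S_k)$, use (10) to find $r_k>k+1$, larger than all previous radii, such that for $r\ge r_k$
$$T(h_k,r)\le2r,\qquad N(S_k,r)-T(h_k,r)\ge\varphi(r)+k.$$
Apply the claim with $R=r_k^{k+1}$, $\eta=\eta_k$ and the integer $k+1$ to get $(h_{k+1},S_{k+1})$.

If the $\eta_k$ decrease fast enough, the $h_k$ converge to an entire function $h$ with the following properties.

- The functions $z$, $e^{2\pi iz}$, $h$ are algebraically independent.
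- $h=O(\sqrt{1+|z|})$ on every horizontal strip.
- In the disc $|z|\le r_k^{k+1}$ we have $|h-h_k|\le1$, and $h$ sends the points of $S_k$ into $\{0,1\}$.

So $f=(e^{2\pi iz},h)$ is Zariski dense. By (9) it satisfies $T(r)\asymp r$ and $V(r)\ge\varphi(r)$ on the intervals $[r_k,r_k^{k+1}]$ for large $k$. Their union has upper logarithmic density 1.

Finally, consider the Zariski dense curve $\big(e^{2\pi iz},[1:z:h]\big)$ in $P^1\times P^2$. Let $C$ consist of the three fibers over $0,1,\infty$ and the preimages of the four lines $x_1=0$, $x_1=x_0$, $x_2=0$, $x_2=x_0$. These lines are in general position and $K_X+C=O(1,1)$. The preimage of $C$ in $\mathbb C$ is the same as before, so (9) and its consequences remain valid.

As $z\to\infty$ in a horizontal strip, the second component tends to $[0:1:0]$. As $|\operatorname{Im}z|\to\infty$, the first tends to $0$ or $\infty$ and the second approaches the line $x_0=0$. The cluster set therefore lies in the algebraic curve
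$$\big(P^1\times\{[0:1:0]\}\big)\cup\big(\{0,\infty\}\times\{x_0=0\}\big).\qquad∎$$
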